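# A short proof that CAT(0) complexes are arborescent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiprasito and Funar proved that a locally finite polyhedral CAT(0) complex is arborescent if its vertex stars are convex, and that its barycentric subdivision is always arborescent. We deduce both theorems, in a few lines each, from one collapsibility criterion for families of convex sets. The criterion is proved by a single induction on the number of faces. It needs no discrete Morse theory, spherical links or general position.

## 1. Introduction

As in [AF], a *polyhedral CAT(0) complex* is a locally finite polytopal complex $C$ whose underlying space carries a complete CAT(0) metric in which every cell, with the induced metric, is a convex polytope of constant curvature. We do not need the further assumption of [AF] that the cells have finitely many shapes. The *star* $\operatorname{St}\sigma$ is the union of the cells containing $\sigma$.

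A complex is *arborescent* if it is the union of finite subcomplexes $C_0\subseteq C_1\subseteq\cdots$, where $C_0$ is a vertex and each $C_{n+1}$ collapses onto $C_n$. The two main theorems of [AF] are the following.

**Theorem 1.** *A simplicial polyhedral CAT(0) complex with convex vertex stars is arborescent.*

**Theorem 2.** *The first barycentric subdivision of every polyhedral CAT(0) complex is arborescent.*

### Previous proofs

Extending Crowley's work in dimension three [Cr], Adiprasito and Benedetti proved Theorem 1 for finite complexes [AB1] and Theorem 2 for subdivisions of convex polytopes [AB2]. Cube complexes can also be treated by special methods [CC, GG]. In full generality, the only proofs I know are those of [AF], which use two different arguments.

* Theorem 1 is proved with the recursively defined gradient matching of [AB1]. This needs a theorem showing that the matching is acyclic and identifying its critical faces, the convexity of the stars of all faces, and an infinite version of Forman's collapsibility criterion.
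* Theorem 2 is proved by induction on dimension through spherical links. This needs a companion theorem for CAT(1) complexes, Gromov's link criterion, tangent and normal cones, derived neighbourhoods and derived orders, general position, and a four-case analysis.

### What is new

Theorem 3 below replaces both arguments. It says, roughly, that a complex whose vertices label convex sets is arborescent as soon as the sets through each point span a cone.

The main simplification is in Step 2 of its proof. When a convex function sweeps past a point, the part of the complex lying just below that point is again cut out by a convex subset *of the same space*, and it has fewer faces. One can therefore induct without passing to a link. The statement is relative, so infinite complexes need no extra work.

Sweeping a family of convex sets goes back to Wegner [W]. Chen, Frick and Shiu [CFS, Lemma 5.9] used it to show that the nerve of finitely many open convex sets in $\mathbb R^d$ with convex union is collapsible, and Jeffs and Novik [JN] proved a relative version. Theorem 3 takes the form of their statement, but allows CAT(0) spaces and complexes other than nerves. The use of nearest points of stars and cells comes from [AB1, AF]. No result of these papers is used below.

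Sections 2–4 contain the complete proof of Theorems 1 and 2. Section 5 is an independent supplement covering the polytopal form of Theorem 1.

## 2. Conventions

We use the following basic facts about a CAT(0) space [BH, Chapters II.1–II.2].

* Geodesics are unique and balls are convex.
* The distance to a nonempty compact convex set is a convex function.
* The squared distance to a point is strictly convex.

On a convex set, a strictly convex function has at most one local minimum, which is then global. Closed balls in a complete, locally compact geodesic space are compact [BH, I.3.7].

Faces of a simplicial complex are finite sets of vertices. We count $\emptyset$ as a face, and we allow the *void* complex, which has no faces. An *elementary collapse* removes a pair $(\alpha,\beta)$ in which $\beta$ is the only face strictly containing $\alpha$. We write $D\searrow S$ if finitely many elementary collapses take $D$ to $S$. The case $\alpha=\emptyset$ occurs only when a single vertex collapses to the void complex. Thus collapsing to the void complex is ordinary collapsibility.

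A complex $D$ is a *cone* if it has a vertex $c$, an *apex*, such that $\sigma\cup c\in D$ for every $\sigma\in D$. We need one elementary observation.

**Cone Lemma.** *Let $D$ be a finite cone with apex $c$, let $S$ be a subcomplex, and put $T=\{\sigma\in S:\sigma\cup c\in S\}$. If $S\searrow T$, then $D\searrow S$.*

*Proof.* Remove the pairs $(\sigma,\sigma\cup c)$ with $\sigma\in D\setminus S$ and $c\notin\sigma$, in order of decreasing dimension. The faces left outside $S$ are the $\sigma\cup c$ with $\sigma\in S\setminus T$. Remove these in pairs $(\alpha\cup c,\beta\cup c)$, where $(\alpha,\beta)$ runs in order through the collapse $S\searrow T$. ∎

## 3. The criterion

Let $X$ be a CAT(0) space and $\Delta$ a simplicial complex. Let $(A_v)$ be a locally finite family of closed convex subsets of $X$, indexed by the vertices of $\Delta$. For $\sigma\in\Delta$ and $K\subseteq X$, put
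$$A_\sigma=\bigcap_{v\in\sigma}A_v\quad(A_\emptyset=X),\qquad \Delta(K)=\{\sigma\in\Delta: A_\sigma\cap K\neq\emptyset\}.$$
Then $\Delta(K)$ is a subcomplex of $\Delta$. It is finite if $K$ is compact, and void if $K$ is empty. Write $\Delta(x)$ for $\Delta(\{x\})$.

**Theorem 3.** *Suppose that $\Delta(x)$ is a cone for every $x\in X$. Then*
$$\Delta(K)\searrow\Delta(L)$$
*for all compact convex sets $L\subseteq K$, possibly empty. If, moreover, closed balls in $X$ are compact and every $A_\sigma$ is nonempty, then $\Delta$ is arborescent.*

*Proof.* The second assertion follows by applying the first to $\emptyset\subseteq B_1\subseteq B_2\subseteq\cdots$, where $B_n$ is the closed ball of radius $n$ about a fixed point.

We prove the first assertion by induction on the number of faces of $\Delta(K)$. We may assume that there is a face $\sigma_0\in\Delta(K)\setminus\Delta(L)$. Fix $p\in K$ and consider the strictly convex function
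$$f(x)=d(x,L)+\varepsilon\, d(x,p)^2,$$
omitting the first term if $L$ is empty. The compact set $A_{\sigma_0}\cap K$ misses $L$. We can therefore choose $\varepsilon>0$ so small that every value of $f$ on this set exceeds every value on $L$.

For $\sigma\in\Delta(K)$, let $m_\sigma$ be the unique point minimizing $f$ on $A_\sigma\cap K$. Put
$$r=\max_{\sigma\in\Delta(K)}f(m_\sigma),\qquad \Gamma=\{\sigma\in\Delta(K):f(m_\sigma)<r\},\qquad K_t=\{x\in K:f(x)\le t\}.$$
The sets $K_t$ are compact and convex, and $\Gamma$ has fewer faces than $\Delta(K)$.

**Step 1: $\Gamma\searrow\Delta(L)$.** For $t<r$ close enough to $r$, we have $L\subseteq K_t$ and $\Delta(K_t)=\Gamma$. Apply the induction hypothesis.

**Step 2: if $m\in K$ and $f(m)=r$, then $\Delta(m)$ collapses onto $S=\Delta(m)\cap\Gamma$.** Choose a closed ball $B$ of positive radius about $m$ that meets only those $A_v$ which contain $m$. Then $\Delta(B)=\Delta(m)$. We claim that, for $t<r$ close enough to $r$,
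$$S=\Delta(K_t\cap B).$$
The inclusion $\supseteq$ is clear. Conversely, let $\sigma\in S$. The convex set $A_\sigma\cap K$ contains the segment from $m$ to $m_\sigma$, and $f<r$ on this segment except at $m$. So $A_\sigma\cap K\cap B$ contains a point where $f<r$. Since $S$ is finite, the claim follows.

Let $c$ be an apex of $\Delta(m)$. Then $\sigma\cup c\in\Delta$ for every $\sigma\in S$, so the claim gives
$$\{\sigma\in S:\sigma\cup c\in S\}=\Delta(K_t\cap B\cap A_c).$$
Since $S\subseteq\Gamma$, the induction hypothesis shows that $S$ collapses onto this complex. The Cone Lemma gives $\Delta(m)\searrow S$.

**Step 3: $\Delta(K)\searrow\Gamma$.** Partition the faces $\sigma\in\Delta(K)\setminus\Gamma$ into classes according to the point $m_\sigma$. By uniqueness of minimizers, the class belonging to a point $m$ is $\Delta(m)\setminus\Gamma$.

Suppose that $\sigma$ is in this class and $\sigma\subseteq\rho\in\Delta(K)$. Then $m_\rho\in A_\sigma\cap K$ and $f(m_\rho)\le r$, so $m_\rho=m$. Thus every face containing a member of the class belongs to the class. The collapses of Step 2 are therefore valid in $\Delta(K)$, and they remove the classes one after another.

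Steps 3 and 1 give $\Delta(K)\searrow\Gamma\searrow\Delta(L)$. ∎

## 4. Proofs of Theorems 1 and 2

Let $C$ be a polyhedral CAT(0) complex with underlying space $X$. Each cell is convex in $X$ and is the convex hull of its vertices. Closed balls are compact, so each meets only finitely many cells and finitely many vertex stars. The *carrier* of $x\in X$ is the smallest cell containing $x$. It lies in every cell containing $x$.

**Proof of Theorem 1.** Take $\Delta=C$ and $A_v=\operatorname{St}v$. Every $A_\sigma$ is nonempty, since the simplex $\sigma$ lies in the star of each of its vertices.

Given $x\in X$, let $c$ be a vertex of its carrier, so that $x\in A_c$. Let $\sigma\in\Delta(x)$. Each vertex of $\sigma$ lies in a cell containing $x$, and hence lies in $\operatorname{St}c$. By convexity, the whole simplex $\sigma$ lies in $\operatorname{St}c$, which means that $\sigma\cup c\in C$. As $x\in A_\sigma\cap A_c$, we get $\sigma\cup c\in\Delta(x)$. So $\Delta(x)$ is a cone, and Theorem 3 applies. ∎

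**Proof of Theorem 2.** Let $\Delta$ be the barycentric subdivision of $C$. Its vertices are the nonempty cells of $C$, and its faces are the chains of such cells. Let $A_v$ be the cell $v$ itself. The cells of a chain have a common point, so every $A_\sigma$ is nonempty.

The complex $\Delta(x)$ consists of the chains of cells containing $x$. It is a cone whose apex is the carrier of $x$, and Theorem 3 applies. ∎

The last proof uses nothing about the shapes of the cells except their convexity. Theorem 2 therefore holds for every locally finite triangulation of a complete CAT(0) space whose simplices are convex, whether or not the metric is polyhedral.

## 5. Supplement: polytopal cells

Adiprasito and Funar also state Theorem 1 for polytopal complexes in which all stars are convex [AF, Theorem 3.2], and they apply this to cube complexes. For completeness we prove this form too. For simplicial complexes, the pairing below is essentially the gradient matching of [AB1]. We list its pairs directly in an order of expansion, which makes Morse theory unnecessary.

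**Theorem 4.** *Every polyhedral CAT(0) complex with convex vertex stars is arborescent.*

*Proof.* **(a) All stars are convex.** We first show that vertices $w_1,\dots,w_k$ which lie pairwise in common cells all lie in one cell. By induction there is a smallest cell $\rho$ containing $w_1,\dots,w_{k-1}$. Their convex hull lies in $\operatorname{St}w_k$ and contains a relative interior point of $\rho$. A cell containing this point and $w_k$ contains all the $w_i$.

Now suppose that $x\in\operatorname{St}v$ for every vertex $v$ of a cell $\sigma$. Applying the above to the vertices of $\sigma$ together with those of the carrier of $x$, we get $x\in\operatorname{St}\sigma$. So $\operatorname{St}\sigma$ is the intersection of the stars of its vertices, and is convex. Here $\operatorname{St}\emptyset=X$.

**(b) Blocks.** Fix $p\in X$, and let $m(\sigma)$ be the point of $\operatorname{St}\sigma$ nearest to $p$. For each $x\in X$, choose a vertex $c(x)$ of its carrier.

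If $x\in\operatorname{St}\sigma$, there is a smallest cell $\sigma\vee c(x)$ containing $\sigma$ and $c(x)$. Its star agrees with $\operatorname{St}\sigma$ near $x$, since every cell through $x$ contains $c(x)$. Local minima of $d(\cdot,p)^2$ on stars are global, so
$$m(\sigma)=x\iff m(\sigma\vee c(x))=x.\tag{$*$}$$

Put $\sigma^+=\sigma\vee c(m(\sigma))$, and call the nonempty fibres of $\sigma\mapsto\sigma^+$ *blocks*. By $(*)$, the block over $\rho$ is $\{\sigma:\sigma\vee c=\rho\}$, where $c=c(m(\rho))$.

**(c) The order.** List the blocks by increasing $d(p,m(\rho))$, then by increasing $\dim\rho$, breaking ties arbitrarily. Each block has finitely many predecessors. If $\sigma\subseteq\tau$, then $\operatorname{St}\sigma\supseteq\operatorname{St}\tau$. Hence either $m(\sigma)$ is strictly nearer to $p$ than $m(\tau)$, or the two points coincide and $\sigma^+\subseteq\tau^+$. So every initial union of blocks is a subcomplex.

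The first block is $\{\emptyset,c(p)\}$. Any later block has $\dim\rho\ge1$ and consists of the faces of $\rho$ lying in no facet of $\rho$ through $c$. It remains to remove such a block from $\rho$ by collapses. If $\rho$ is a simplex, the block is the single pair $(\rho\setminus c,\rho)$, and we are done.

**(d) General polytopes.** We claim that if an open halfspace $\{\ell>0\}$ contains a vertex of a Euclidean polytope $Q$, then the faces of $Q$ contained in it form a complex that collapses to the void complex.

Perturb $\ell$ slightly so that it separates the vertices, and delete the vertices of this complex in increasing order of $\ell$. At the turn of $v$, the remaining faces containing $v$ correspond to the faces of the vertex figure at $v$ that lie in $\{\ell>\ell(v)\}$. If $v$ is not last, some edge goes up from $v$, so these faces can be collapsed away by induction on $\dim Q$. The last vertex is removed together with $\emptyset$. This proves the claim.

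The cell $\rho$ is combinatorially a Euclidean polytope. Apply the claim to its dual, with a halfspace containing exactly the vertices off the facet dual to $c$. The faces in this halfspace are the duals of the members of the block. Duality reverses inclusion, so the dual pairs, taken in reverse order, remove the block by elementary collapses. ∎

**Remark on the hypothesis of Theorem 1.** We have stated Theorem 1 as in the abstract and introduction of [AF]. It is restated in [AF, Theorem 3.1] with convexity assumed only for the stars of ridges (facets of maximal cells), and the proof there begins by deducing that vertex stars are convex. That deduction fails in general.

To see this, subdivide a Euclidean triangle $abc$ at an interior point, and glue a separate tetrahedron onto each of the three small triangles. The result is CAT(0), because gluing CAT(0) spaces along complete convex subsets preserves this property [BH, II.11.1]. The star of each ridge is a single tetrahedron, hence convex. But $\operatorname{St}a$ contains $b$ and $c$ and not the edge $bc$. Convexity of vertex stars is the hypothesis that the argument of [AF] actually uses, and we make no claim about the ridge variant.
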